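\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{mainslope}{Theorem \ref{thm:slope}}
\newtheorem*{mainline}{Theorem \ref{thm:line}}
\newtheorem*{maindiff}{Theorem \ref{thm:diff}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\newtheorem*{maindef}{Definition \ref{def:lq}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
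\newcommand{\ko}{\mathit{ko}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\BP}[1]{\mathit{BP}\langle #1\rangle}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\LQ}{\mathrm{lq}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\Ad}{\mathrm{Ad}}

\title[Lower vanishing lines and AHSS to Adams maps]{Lower vanishing lines, the Lichtenbaum--Quillen property, and Atiyah--Hirzebruch to Adams maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55T15, 55T25, 55P42}

\begin{document}

\begin{abstract}
We determine for which bounded below spectra $X$ the Atiyah--Hirzebruch filtration maps to the mod $p$ Adams filtration at an unbounded rate, and we find that rate. The Adams filtration of $\tau_{\ge n}X\to X$ never exceeds $1$ unless $X$ has the Lichtenbaum--Quillen property. If $X$ has this property at exact height $h\ge1$, the filtration is $n/(2p^h-2)+O(1)$. The main step is to show that the Adams spectral sequence of $X$ vanishes, on a finite page, \emph{below} a line of slope $1/(2p^h-2)$. This line characterizes the Lichtenbaum--Quillen property, mirrors the Hopkins--Palmieri--Smith line for finite complexes, and is in general absent from the $E_2$-page. We then show that, with coefficients in a type $h$ complex, long differentials in the two spectral sequences correspond to each other up to a bounded error.
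\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A bounded below spectrum $X$ carries two filtrations that are used to compute $X_*(Y)$.
\begin{itemize}
\item The Postnikov covers $\tau_{\ge n}X$ give the \emph{Atiyah--Hirzebruch spectral sequence} (AHSS).
\item The mod $p$ Adams tower $F^sX$ gives the \emph{Adams spectral sequence}.
\end{itemize}
For connective Morava $K$-theory the two agree after regrading \cite{KL20}. Motivated by calculations of supercohomology, Debray--Ye--Yu \cite{DYY26} recently built a map from the first filtration to a reindexing of the second when $X$ is $\ko$ or the Adams summand $\ell$. Their proof uses the explicit structure of these spectra. They ask for more examples of the phenomenon \cite[\S4.2]{DYY26}. They also report that hard differentials in one spectral sequence for $\ko_*(Y)$ tend to match hard differentials, of other lengths, in the other \cite[\S1.1]{DYY26}.

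In this paper we find all examples in which the reindexing is unbounded, we compute the best reindexing up to a constant, and we prove a precise form of the matching of differentials. We assume no ring structure and no finiteness of homotopy groups. The answer is governed by a condition that comes from algebraic $K$-theory.

\subsection*{Main results}
Fix a prime $p$ and put $q_h\coloneqq 2p^h-2$.

\begin{maindef}
Let $X$ be bounded below. Its \emph{Lichtenbaum--Quillen height} $\LQ(X)$ is the least $h\ge0$ such that $X\wedge V$ is bounded above for a finite complex $V$ of type $h+1$, or $\infty$ if there is no such $h$. We write $g_X(n)$ for the Adams filtration of the map $\tau_{\ge n}X\to X$.
\end{maindef}

For example, $\LQ(X)\le h$ if $X\to L_h^fX$ is a $p$-local isomorphism on homotopy groups in large degrees, which is the form taken by the Lichtenbaum--Quillen conjecture and its higher analogues \cite{HW22}. We have $\LQ(\ko)=1$, $\LQ(\tmf)=2$ and $\LQ(\Sph)=\infty$. If the Atiyah--Hirzebruch filtration maps to $F^{g(\bullet)}X$ over $X$, then $g\le g_X$. So the following theorem settles when such maps exist with $g$ unbounded.

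\begin{mainslope}
Let $X$ be bounded below and let $h=\LQ(X)$.
\begin{enumerate}
\item If $h=\infty$, then $g_X(n)\le1$ for all $n$.
\item If $1\le h<\infty$, then $g_X(n)=n/q_h+O(1)$ as $n\to\infty$. Moreover, for some constant $C$ there is a map of filtered spectra
\[ \Phi\colon \tau_{\ge\bullet}X\wedge Y\longrightarrow F^{\lfloor\bullet/q_h\rfloor-C}(X\wedge Y), \]
natural in the spectrum $Y$, which is the identity on abutments.
\item If $h=0$, then $g_X(n)=\infty$ for all large $n$.
\end{enumerate}
\end{mainslope}

Thus the only possible rates are the numbers $1/q_h$, and one cover of Adams filtration $2$ already forces one of them or else $h=0$. Behind this is a new vanishing line. We index spectral sequences by stem $n$ and filtration $s$.

\begin{mainline}
Let $X$ be bounded below and $h\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\LQ(X)\le h$.
\item[(b)] There are $r$ and $d$ such that the Adams spectral sequence of $X$ has $E_r^{n,s}=0$ for $s<n/q_h-d$.
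\item[(c)] There are $r$, $d$ and $m>1/q_{h+1}$ such that $E_r^{n,s}=0$ for $s<mn-d$.
\end{enumerate}
\end{mainline}

Hopkins--Palmieri--Smith \cite{HPS99} showed that the type of a finite complex controls the slope of an \emph{upper} vanishing line on a finite page. Theorem~\ref{thm:line} is the counterpart for the lower edge of the chart. Combining the two lines gives our third result. Let $N_n(s,t)$ be the total length of the images of those differentials into stem $n$ that begin in filtration less than $s$ and end in filtration at least $t$. In the AHSS, filtration $a$ is the row with coefficients $\pi_aX$.

\begin{maindiff}
Suppose $h\ge1$ and $\LQ(X)\le h$. Let $W$ be a finite complex of type at least $h$, and put $q=q_h$. There is a constant $C$ such that for every bounded below $Y$, every $n$, and all $s<t$, the two spectral sequences for $X_*(W\wedge Y)$ satisfy
\[ N^{\Ad}_n(s-C,t+C)\le N^{\AH}_n(qs,qt),\qquad N^{\AH}_n\bigl(q(s-C),q(t+C)\bigr)\le N_n^{\Ad}(s,t). \]
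The filtrations of $X_*(W\wedge Y)$ satisfy $\Ad^{s+C}\subseteq \AH^{qs}$ and $\AH^{q(s+C)}\subseteq\Ad^s$.
\end{maindiff}

For $\ko$-homology with $\Z/2$ coefficients, for instance, the longest Atiyah--Hirzebruch differential into a given degree is twice as long as the longest Adams differential, up to an error independent of the degree and of $Y$.

Here is how these results relate to earlier work.
\begin{itemize}
\item The $p$-complete spectra of finite type with $\LQ<\infty$ are the \emph{fp-spectra} of Mahowald--Rezk \cite{MR99}. Their $E_2$-pages vanish below \emph{some} line of positive slope, a fact used by Kuhn \cite{Kuh18}. That slope depends on how much of the Steenrod algebra is needed to present $H^*X$, and it can be arbitrarily small for fixed $h$ (Example~\ref{ex:E2}). The content of Theorem~\ref{thm:line} is that differentials of bounded length always remove the excess.
\item For $X$ in the thick subcategory generated by $\BP h^\wedge_p$, one can get the line from the $E_2$-page of $\BP h$ by a genericity argument in the style of \cite{HPS99}. The Hahn--Wilson conjecture predicted that this covers all fp-spectra of height at most $h$. Lee--Pstr\k{a}gowski \cite{LP24} proved that conjecture for $h=1$, but a recent preprint \cite{Ope26} gives counterexamples for $h=2$. Our proof is independent of the conjecture. It also applies to spectra that are not fp, such as the $K$-theory spectra of \cite{BHLS23}.
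\item For $\ko$ and $\ell$, the maps of \cite{DYY26} are module maps with an explicit reindexing, and so are more precise than ours.
\end{itemize}

The proof of the vanishing line takes place in Pstr\k{a}gowski's synthetic spectra \cite{Pst23}, which Burklund--Hahn--Senger \cite{BHS23} used to study upper vanishing lines on finite pages. The line is easy for $X\wedge V$ when $V$ has type $h+1$. The difficulty is to pass from the cofiber of a $v_i$-self map back to its source, since the Bockstein argument loses a fixed amount of filtration at each of its unboundedly many steps. We avoid this loss by working modulo the objects that already have the desired line. A local cohomology estimate over $\Ext_{\cA(N)}$ controls endomorphisms in this quotient, and a version of Nakayama's lemma then does the descent in one step.

\subsection*{Outline}
In \S\ref{s:prelim} we recall what we need about finite complexes and characterize the condition $\LQ(X)<\infty$ in terms of homology. In \S\ref{s:line} we prove Theorem~\ref{thm:line}; the key steps are Propositions~\ref{prop:estimate} and~\ref{prop:nakayama}. In \S\ref{s:compare} we deduce Theorems~\ref{thm:slope} and~\ref{thm:diff}. Examples are collected in \S\ref{s:guide}, and \S\ref{s:further} lists what remains open.

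\section{The two filtrations and the Lichtenbaum--Quillen property}\label{s:prelim}

\subsection{The cast}
Let $H=H\F_p$, write $H_*$ for mod $p$ homology, and let $I$ be the fiber of $\Sph\to H$. The \emph{Adams tower} is $F^sX=I^{\wedge s}\wedge X$ for $s\ge0$, extended by $F^sX=X$ for $s\le0$. A map to $X$ has \emph{Adams filtration at least $s$} if it lifts to $F^sX$. A spectrum is \emph{$n$-connective} if its homotopy vanishes in degrees below $n$.

For any tower $G^\bullet$ we have $E_r^{n,s}=Z_r^{n,s}/B_r^{n,s}$, where
\[ Z_r^{n,s}=\im\bigl(\pi_n(G^s/G^{s+r})\to\pi_n\gr^sG\bigr) \]
and $B_r^{n,s}$ is the image in $\pi_n\gr^sG$ of $\ker(\pi_nG^s\to\pi_nG^{s-r+1})$. We index the AHSS by the tower $\tau_{\ge\bullet}X\wedge Y$, so our $d_r$ is the classical $d^{r+1}$.

\begin{defn}\label{def:lq}
For bounded below $X$, let $\LQ(X)\in\{0,1,\dots,\infty\}$ be the infimum of the $h\ge0$ such that $X\wedge V$ is bounded above for some finite $p$-local $V$ of type $h+1$. Let $g_X(n)\in\{0,1,\dots,\infty\}$ be the supremum of the $s$ such that $\tau_{\ge n}X\to X$ lifts to $F^sX$.
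\end{defn}

The function $g_X$ is nondecreasing. We use two theorems about finite complexes.

\begin{thm}[Hopkins--Smith \cite{HS98}]\label{thm:HS}\hfill
\begin{enumerate}
\item A thick subcategory of finite $p$-local spectra that contains a complex of type $i$ contains all complexes of type at least $i$.
\item For each $i\ge1$ there are a finite complex $W_i$ of type $i$, an integer $f\ge1$, and a map $v\colon\Sigma^{fq_i}W_i\to W_i$ of Adams filtration at least $f$ whose cofiber has type $i+1$.
\end{enumerate}
\end{thm}

The map in (2) is the $v_i$-self map constructed in \cite[\S4]{HS98}, where it arises as a permanent cycle lifting $v_i^f$ in filtration $f$ of the Adams spectral sequence; see also \cite[\S6.3]{Rav92}. By (1), if $\LQ(X)\le h$ then $X\wedge V$ is bounded above for every $V$ of type at least $h+1$.

\begin{thm}[Hopkins--Palmieri--Smith \cite{HPS99}]\label{thm:HPS}
Let $W$ be finite of type at least $h\ge1$, and let $X$ be bounded below. There are $e,b\ge0$ such that, for all $s$, the map $F^{s+e}(X\wedge W)\to F^s(X\wedge W)$ factors through a $(q_hs-b)$-connective spectrum.
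\end{thm}

Indeed, the vanishing line of slope $1/q_h$ for $W$, in the form of condition (3) in \cite[\S3]{HPS99}, says that $F^{s+e}W\to F^sW$ is null on every finite complex of dimension less than $q_hs-b$. Since $F^{s+e}W$ has finite skeleta, the map factors through its quotient by a skeleton. Now smash with $X$ and enlarge $b$.

\subsection{Tame comodules}
Let $\cA_*$ be the dual Steenrod algebra and $\cA(N)_*$ its usual finite quotient Hopf algebras. Put $C_N(M)=\cA_*\mathbin{\square}_{\cA(N)_*}M$. The functor $C_N$ is right adjoint to restriction. It is exact because $\cA_*$ is cofree over $\cA(N)_*$.

\begin{defn}
An $\cA_*$-comodule is \emph{tame} if it is isomorphic to $C_N(M)$ for some $N$ and some $M$ concentrated in finitely many degrees.
\end{defn}

The next two results adapt arguments of Mahowald--Rezk \cite{MR99} to comodules that need not be of finite type.

\begin{lem}\label{lem:tame}
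Tame comodules are closed under kernels, cokernels and extensions. A bounded below comodule $K$ is tame if and only if $\Ext^0_{\cA_*}(\F_p,K)$ and $\Ext^1_{\cA_*}(\F_p,K)$ are bounded above.
\end{lem}

\begin{proof}
For $N'\ge N$ we have $C_N(M)=C_{N'}(M_{N'})$, where $M_{N'}=\cA(N')_*\mathbin{\square}_{\cA(N)_*}M$ is bounded. The surjection $C_N(M)\to M_{N'}$ is an isomorphism in a range of degrees that grows with $N'$. A map $C_N(M)\to C_N(M')$ is adjoint to a map $C_N(M)\to M'$. As $M'$ is bounded, the latter factors through $M_{N'}$ for large $N'$. So the original map is $C_{N'}$ of a map $M_{N'}\to M'_{N'}$, and its kernel and cokernel are tame.

If $K$ is tame, each $\Ext^s(\F_p,K)$ is bounded by change of rings. Conversely, a minimal injective resolution presents $K$ as the kernel of a map $\cA_*\otimes\Ext^0\to\cA_*\otimes\Ext^1$, and these two comodules are tame if the Ext groups are bounded. Closure under extensions follows from this criterion.
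\end{proof}

\begin{prop}\label{prop:tame}
Let $X$ be bounded below. Then $\LQ(X)<\infty$ if and only if $H_*X$ is tame. Both conditions hold if $g_X(n)\ge2$ for some $n$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tame}, spectra with tame homology form a thick subcategory. It contains all sums of copies of $H\Z$, hence all Eilenberg--Mac\,Lane spectra, hence all bounded spectra.

Suppose $X\wedge V$ is bounded, where $V$ is finite and $H_*V\ne0$. Put $K=H_*X$, so that $K\otimes H_*V$ is tame. A bottom class gives an inclusion $\Sigma^j\F_p\subseteq H_*V$, with finite quotient $U$. Then $\Sigma^jK\subseteq K\otimes H_*V$, so $\Ext^0(\F_p,K)$ is bounded. Filtering $U$ by degree shows that $\Ext^0(\F_p,K\otimes U)$ is bounded. The exact sequence
\[ \Ext^0(\F_p,K\otimes U)\to\Ext^1(\F_p,\Sigma^jK)\to\Ext^1(\F_p,K\otimes H_*V) \]
now shows that $K$ is tame.

Conversely, let $H_*X=C_N(M)$ with $M$ bounded. Mitchell \cite{Mit85} constructs a nonzero finite $p$-local $V$ whose cohomology is free over $\cA(N)$; it has type at least $1$. The comodule $H_*(X\wedge V)=C_N(M\otimes H_*V)$ is cofree on a bounded graded vector space $U$. The resulting map $X\wedge V\to HU$ is a homology isomorphism of bounded below spectra killed by a power of $p$, so it is an equivalence.

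Finally, suppose $\tau_{\ge n}X\to X$ lifts to $F^2X$. It then has a lift to $F^1X$ that is zero on homology. Passing to cofibers gives a map $\tau_{<n}X\to H\wedge X$ under $X$. On homology, its composite to $H_*\Sigma F^1X$ is zero, so it lands in the subcomodule $H_*X\subseteq H_*(H\wedge X)$. Thus $H_*X$ is a retract of the tame comodule $H_*\tau_{<n}X$.
\end{proof}

\section{The lower vanishing line}\label{s:line}

\subsection{Synthetic background}
Let $\Syn$ be the stable, presentably symmetric monoidal $\infty$-category of $H$-based synthetic spectra \cite{Pst23}. We grade by stem and Adams filtration, so that $S^{n,0}=\nu S^n$ and $\Sigma=\Sigma^{1,-1}$. To avoid a clash with truncations, we write $\lambda\colon S^{0,-1}\to S^{0,0}$ for the deformation parameter. Put $[Y,Y']_{n,s}=[\Sigma^{n,s}Y,Y']$. We use the following facts from \cite[\S4]{Pst23}; generation by spheres is in \cite{Law24}.
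\begin{enumerate}
\item[(S1)] The spheres $S^{n,s}$ are compact generators.
\item[(S2)] The functor $\nu$ from spectra to $\Syn$ is symmetric monoidal and preserves sums. It preserves those cofiber sequences that are short exact on $H_*$. Inverting $\lambda$ gives $[\nu A,\nu Y]_{n,s}\cong[\Sigma^nA,Y]$ for $s\le0$. Also $\pi_{*,*}\nu H=\F_p[\lambda]$.
\item[(S3)] There is a $t$-structure, compatible with filtered colimits and $\otimes$, whose heart is the symmetric monoidal category of $\cA_*$-comodules. For $K$ in the heart, $\pi_{n,s}K=\Ext^{s,n+s}_{\cA_*}(\F_p,K)$.
\item[(S4)] The functor $Y\mapsto\lambda^{-1}\nu Y$ is exact, $\nu Y$ is the connective cover of $\lambda^{-1}\nu Y$, and the $0$-truncation of $\nu Y$ is $\nu Y/\lambda=H_*Y$. In particular $C\lambda=S^{0,0}/\lambda$ is a commutative algebra and every object of the heart is a $C\lambda$-module.
\end{enumerate}
Note that $\lambda$ acts as zero on every $C\lambda$-module. The next two lemmas are standard; compare \cite[\S9]{BHS23}.

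\begin{lem}\label{lem:tower}
For spectra $A,Y$ and $s\in\Z$, there is an isomorphism
\[ [\nu A,\nu Y]_{0,s}\cong\im\bigl([A,F^sY]\to[A,F^{s-1}Y]\bigr), \]
under which $\lambda$ corresponds to the structure map of the tower.
\end{lem}

\begin{proof}
For $s\le0$ this is (S2). Since $\nu H\otimes\nu A$ is a sum of shifts $\Sigma^{j,0}\nu H$, we have $[\nu A,\nu(H\wedge Y')]_{n,k}=0$ for $k>0$ and all $Y'$. By (S2) there are cofiber sequences
\[ \Sigma^{0,1}\nu F^{i+1}Y\to\nu F^iY\to\nu(H\wedge F^iY), \]
whose first map becomes the structure map on inverting $\lambda$. They give $[\nu A,\nu F^iY]_{0,k}\cong[\nu A,\nu F^{i+1}Y]_{0,k-1}$ for $k\ge2$. Hence $[\nu A,\nu Y]_{0,s}\cong[\nu A,\nu F^{s-1}Y]_{0,1}$ for $s\ge1$. The sequence for $i=s-1$ identifies this group with the cokernel of $[\Sigma A,H\wedge F^{s-1}Y]\to[A,F^sY]$, which is the stated image.
\end{proof}

\begin{lem}\label{lem:exact}
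If $Y_1\to Y_2\to Y_3$ is a cofiber sequence of spectra, the cofiber of $\nu Y_2/\nu Y_1\to\nu Y_3$ is a shift of an object of the heart.
\end{lem}

\begin{proof}
By (S4), the fiber of $\nu Y_2\to\nu Y_3$ is $(-1)$-connective and its connective cover is $\nu Y_1$.
\end{proof}

\begin{defn}
The \emph{$m$-height} of a bidegree $(n,s)$ is $s-mn$. A synthetic spectrum $Y$ has a \emph{lower line of slope $m$}, with constant $d$, if $\pi_{n,s}Y=0$ for $s<mn-d$.
\end{defn}

For fixed $m$ and $d$, this condition is preserved by extensions, sums, sequential colimits, and shifts of nonnegative $m$-height.

\begin{lem}\label{lem:cells}
Let $Y$ have a lower line of slope $m\ge0$ with constant $d$, and suppose $s<m(n+a)-d$.
\begin{enumerate}
\item If $K$ is a comodule concentrated in degrees at least $a$, then $[K,Y]_{n,s}=0$.
\item If $Y$ is a $C\lambda$-module and $A$ is an $a$-connective spectrum, then $[\nu A,Y]_{n,s}=0$.
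\end{enumerate}
\end{lem}

\begin{proof}
Filter $K$ by the subcomodules $K_{\le j}$. The quotients are sums of copies of $S^{j,0}/\lambda$ with $j\ge a$, and $S^{j,0}/\lambda$ has cells $S^{j,0}$ and $S^{j+1,-2}$. So $[K_{\le j},Y]_{n,s}=0$ in the stated region. The region is preserved by $(n,s)\mapsto(n+1,s-1)$, so the Milnor sequence gives (1). In (2), every map from a shift of $\nu A$ extends over the same shift of $\nu A/\lambda=H_*A$.
\end{proof}

\subsection{Shallow periodicities}\label{ss:shallow}
Until the end of \S\ref{ss:nakayama}, fix $h\ge1$ and a bounded below $X$ with $\LQ(X)\le h$. Put $c=1/q_h$. By Proposition~\ref{prop:tame}, choose $N$ such that $H_*X$ is $C_N$ of a bounded comodule.

Let $B=C_N(\F_p)$. This is a commutative algebra in the heart, hence a commutative $C\lambda$-algebra in $\Syn$. Its homotopy ring $\Ext_{\cA(N)_*}(\F_p,\F_p)$ is finitely generated by Wilkerson's theorem \cite{Wil81}. Choose finitely many homogeneous elements, of even stem and positive even filtration, such that $\pi_{*,*}B$ is a finite module over the central subalgebra they generate. Sort them into two lists.
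\begin{itemize}
\item The \emph{shallow} elements $w_1,\dots,w_k$ are those of negative $c$-height. Order them so that their slopes (filtration divided by stem) satisfy $0<m_1\le\dots\le m_k<c$. Put $m_0=0$, $m_{k+1}=c$ and $c'=m_k$. Thus $0\le c'<c$.
\item The remaining elements $u_1,\dots,u_l$ have nonnegative $c$-height. They have strictly positive $m$-height whenever $0\le m<c$.
\end{itemize}
For a $B$-module $M$ we form iterated cofibers $M/(x_1,\dots,x_j)$ and telescopes $M[x^{-1}]$ as usual. The homotopy of $B/(x_1,\dots,x_j)$ is a finite module over $\pi_{*,*}B$ on which each $x_i$ acts nilpotently. Therefore
\begin{equation}\label{eq:koszul}
B/(w_1,\dots,w_j)\text{ has a lower line of slope $m$ whenever }0\le m\le m_{j+1}.
\end{equation}

\begin{defn}
Let $\cP$ be the class of $B$-modules $L$ such that, for some $1\le j\le k$, the element $w_j$ acts invertibly on $L$ and $L$ has a lower line of slope $m_j$. Call $Y\in\Syn$ \emph{transverse} if $[Y,L]_{*,*}=0$ for all $L\in\cP$, where maps are taken in $\Syn$.
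\end{defn}

Transverse objects are closed under bigraded shifts, colimits, extensions and retracts.

\begin{lem}\label{lem:transverse}\hfill
\begin{enumerate}
\item If there is an $s_0$ with $\pi_{n,s}Y=0$ for all $n$ and all $s>s_0$, then $Y$ is transverse.
\item $B/(w_1,\dots,w_k)$ is transverse.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L\in\cP$, with $w_j$ acting invertibly.

(1) A map $Y\to L$ extends to a $B$-module map $(B\otimes Y)[w_j^{-1}]\to L$. The degree filtration of $B$ builds $B\otimes Y$ from the objects $\Sigma^{i,0}Y/\lambda$, so its homotopy vanishes in filtrations above $s_0$. Since $w_j$ has positive filtration, $(B\otimes Y)[w_j^{-1}]=0$ by (S1). The same applies to shifts of $Y$.

(2) Put $K_i=B/(w_1,\dots,w_k,u_1,\dots,u_i)$. The homotopy of $K_l$ is finite, so $K_l$ is transverse by (1). Suppose $K_i=K_{i-1}/u_i$ is transverse, and let $u_i$ have bidegree $(a,f)$. Then precomposition with $u_i$ gives isomorphisms
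\[ [K_{i-1},L]_{n,s}\cong[K_{i-1},L]_{n-a,s-f}\cong[K_{i-1},L]_{n-2a,s-2f}\cong\dotsb. \]
The $m_j$-heights of these bidegrees tend to $-\infty$. But $K_{i-1}$ is a finite extension of shifts of $B$, so by Lemma~\ref{lem:cells}(1) the groups vanish once the $m_j$-height is negative enough. Thus $K_{i-1}$ is transverse, and we conclude by descending induction.
\end{proof}

\begin{defn}
Let $\cL\subseteq\Syn$ consist of the transverse objects $Y$ such that $Y/\lambda$ has a lower line of slope $c$. Let $\cQ$ be the Verdier quotient of the homotopy category of $\Syn$ by $\cL$, formed in a larger universe if necessary. Write $\{Y,Y'\}_{n,s}$ for the group of maps $\Sigma^{n,s}Y\to Y'$ in $\cQ$.
\end{defn}

The class $\cL$ is thick and closed under bigraded shifts. Moreover
\begin{equation}\label{eq:conservative}
Y\in\cL\iff Y/\lambda\in\cL.
\end{equation}
The forward direction holds by thickness. For the converse, $Y/\lambda$ is a summand of $(Y/\lambda)/\lambda$, and $[Y/\lambda,L]_{*,*}\to[Y,L]_{*,*}$ is onto for $L\in\cP$ because $\lambda$ acts as zero on $L$. In particular $-\otimes C\lambda$ induces an exact endofunctor of $\cQ$ that sends nonzero objects to nonzero objects.

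The following estimate is the heart of the proof. It uses the Koszul model for local cohomology, as in Greenlees--May \cite{GM95}. Note that the slope in its conclusion is $c'$, which is strictly less than $c$.

\begin{prop}\label{prop:estimate}
Let $W$ be a finite spectrum and $Z=\nu(X\wedge W)$. There is a constant $C$ such that
\[ \{Z,Z/\lambda\}_{n,s}=0\qquad\text{whenever } s<0\text{ and } s<c'n-C. \]
\end{prop}

\begin{proof}
The comodule $M=Z/\lambda=H_*X\otimes H_*W$ is $C_N$ of a bounded comodule. Filtering the latter by degree shows that $M$ is a $B$-module with a finite filtration whose quotients are sums of copies of some $\Sigma^{i,0}B$. So \eqref{eq:koszul} and Lemma~\ref{lem:transverse}(2) hold with $M$ in place of $B$.

Put $M_0=M$. For $1\le j\le k$ define $B$-modules by the fiber sequences
\[ M_j\longrightarrow M_{j-1}\longrightarrow L_j\coloneqq M_{j-1}[w_j^{-1}]. \]
For any $B$-module $M'$, the fiber of $M'\to M'[w^{-1}]$ is the colimit of the fibers of $w^e\colon M'\to\Sigma^{-e|w|}M'$. Its successive quotients are therefore $\Sigma^{-1}\Sigma^{-e|w|}M'/w$ for $e\ge1$. Hence $M_j$ is built, by extensions and sequential colimits, from the objects
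\[ \Sigma^{-j}\,\Sigma^{-e_1|w_1|-\dots-e_j|w_j|}\,M/(w_1,\dots,w_j),\qquad e_i\ge1. \]
For $m\ge m_j$ and $i\le j$, the bidegree $-|w_i|$ has nonnegative $m$-height. With \eqref{eq:koszul}, this shows that $M_j$ has a lower line of slope $m$ for every $m\in[m_j,m_{j+1}]$. There are two consequences.
\begin{itemize}
\item $M_{j-1}$ has a lower line of slope $m_j$, and $w_j$ has $m_j$-height zero. So $L_j\in\cP$.
\item $\Gamma\coloneqq M_k$ has lower lines of both slopes $c'$ and $c$. It is also transverse, being built from shifts of $M/(w_1,\dots,w_k)$. So $\Gamma\in\cL$.
\end{itemize}

Let $L$ be the cofiber of $\Gamma\to M$. It is a finite extension of the $L_j$, so it receives no nonzero maps from $\cL$. Hence maps into $L$ are the same in $\cQ$ and in $\Syn$. As $M\to L$ is an isomorphism in $\cQ$, we get $\{Z,M\}_{n,s}\cong[Z,L]_{n,s}$. Consider the exact sequence
\[ [Z,M]_{n,s}\to[Z,L]_{n,s}\to[Z,\Sigma\Gamma]_{n,s}. \]
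The left group vanishes for $s<0$, because $\Sigma^{n,s}Z$ is $(-s)$-connective and $M$ is in the heart. The right group vanishes for $s<c'n-C$ by Lemma~\ref{lem:cells}(2).
\end{proof}

\subsection{A Nakayama argument}\label{ss:nakayama}
Let $\cN$ be the class of $Y\in\Syn$ such that $\lambda^r\colon\Sigma^{0,-r}Y\to Y$ is zero in $\cQ$ for some $r$. It contains $\cL$ and all $C\lambda$-modules, and it is closed under shifts and retracts. It is closed under extensions, since the exponents $r$ add. So $\cN$ is thick.

\begin{prop}\label{prop:nakayama}
Let $W$ be a finite spectrum and $Z=\nu(X\wedge W)$. Let $v\colon\Sigma^{a,f}Z\to Z$ be a map with $a\ge0$, $f\ge1$ and $f\ge ca$. If $Z/v\in\cN$, then $Z\in\cN$.
\end{prop}

\begin{proof}
We work in the bigraded ring $R=\{Z,Z\}_{*,*}$, in which $\lambda$ is central up to sign. The hypotheses give $f-c'a>0$. Choose $e\ge1$ with $e(f-c'a)>C$, where $C$ is as in Proposition~\ref{prop:estimate}. That proposition then gives
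\[ \{Z,Z/\lambda\}_{-ea,\,-ef-j}=0\qquad\text{for all }j\ge0. \]
So every element of $R_{-ea,-ef-j}$ with $j\ge0$ is divisible by $\lambda$.

By thickness $Z/v^e\in\cN$; say $\lambda^r$ is zero on it in $\cQ$. Then the composite of $\lambda^r\colon\Sigma^{0,-r}Z\to Z$ with $Z\to Z/v^e$ is zero in $\cQ$. Hence $\lambda^r=v^ey$ for some $y\in R_{-ea,-ef-r}$. By the first paragraph, we may divide $y$ by $\lambda$ a total of $r+1$ times, however large $r$ is. This gives
\[ \lambda^r(1-\lambda u)=0\qquad\text{for some }u\in R_{0,1}. \]
The functor $-\otimes C\lambda$ sends $1-\lambda u$ to the identity. By \eqref{eq:conservative}, the cone of $1-\lambda u$ is zero in $\cQ$, so $1-\lambda u$ is a unit of $R$. Therefore $\lambda^r=0$ in $R$.
\end{proof}

\begin{thm}\label{thm:synthetic}
For some $r$, the map $\lambda^r\colon\Sigma^{0,-r}\nu X\to\nu X$ factors through an object $Y$ such that $Y/\lambda$ has a lower line of slope $c$.
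\end{thm}

\begin{proof}
A map is zero in $\cQ$ exactly when it factors through an object of $\cL$, so it suffices to prove $\nu X\in\cN$. Call a spectrum $X'$ \emph{good} if $\nu X'\in\cN$. By Lemma~\ref{lem:exact}, good spectra form a thick subcategory.

Let $U$ be an $\F_p$-vector space. Then $\pi_{*,*}\nu HU=U[\lambda]$ and $\pi_{*,*}(\nu HU/\lambda)=U$. By Lemma~\ref{lem:transverse}(1), $\nu HU\in\cL$, so $HU$ is good. If $V$ has type at least $h+1$, then $X\wedge V$ is bounded and killed by a power of $p$. It lies in the thick subcategory generated by the $HU$, so it is good.

Now let $0\le i\le h$, and suppose $X\wedge V$ is good for all $V$ of type at least $i+1$. If $i\ge1$, take $W=W_i$ and $v$ as in Theorem~\ref{thm:HS}(2), and put $a=fq_i$. If $i=0$, take $W=\Sph$, $v=p$ and $(a,f)=(0,1)$. In both cases $f\ge ca$. Put $Z=\nu(X\wedge W)$. Since $1\wedge v$ has Adams filtration at least $f$, Lemma~\ref{lem:tower} gives $\nu(1\wedge v)=\lambda^f\tilde v$ for some $\tilde v\colon\Sigma^{a,f}Z\to Z$.

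The spectrum $X\wedge W/v$ is good, so the cofiber of $\nu(1\wedge v)$ is in $\cN$ by Lemma~\ref{lem:exact}. Also $Z/\lambda^f\in\cN$. The octahedral axiom gives $Z/\tilde v\in\cN$, and Proposition~\ref{prop:nakayama} shows that $X\wedge W$ is good. For $i\ge1$, Theorem~\ref{thm:HS}(1) extends this to all complexes of type at least $i$, so the descending induction continues. The case $i=0$ is the theorem.
\end{proof}

\subsection{Back to the Adams tower}

\begin{cor}\label{cor:lift}
Suppose $h\ge1$ and $\LQ(X)\le h$. There is an integer $d\ge1$ such that, for every $n$, every $n$-connective spectrum $A$, and every $s\le n/q_h-d$:
\begin{enumerate}
\item every map $A\to X$ lifts to $F^sX$;
\item every map $A\to F^sX$ that is null in $X$ is null in $F^{s-d}X$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $s\ge1$. Take $r$ and $Y$ from Theorem~\ref{thm:synthetic}, and put $D^j=[\nu A,\nu X]_{0,j}$ and $Y^j=[\nu A,Y]_{0,j}$. We have maps $\alpha\colon D^j\to Y^{j-r}$ and $\beta\colon Y^j\to D^j$ that commute with $\lambda$ and satisfy $\beta\alpha=\lambda^r$. In the exact sequence
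\[ [\nu A,Y/\lambda]_{1,j-1}\to Y^{j+1}\xrightarrow{\ \lambda\ }Y^j\to[\nu A,Y/\lambda]_{0,j}, \]
Lemma~\ref{lem:cells}(2) shows that the outer groups vanish for $j<n/q_h-d_0$, with $d_0$ independent of $A$ and $n$. Choose $d\ge\max(d_0,r+1)$. Then $\lambda\colon Y^{j+1}\to Y^j$ is bijective for all $j<s$.

Given $x\in D^0=[A,X]$, write $\alpha x=\lambda^{s+r}y$ with $y\in Y^s$. Then $\lambda^r(\lambda^s\beta y-x)=0$. As $\lambda^r$ is injective on $D^0$, we get $x=\lambda^s\beta y$. Next, if $x\in D^s$ and $\lambda^sx=0$, then $\lambda^s\alpha x=0$. So $\alpha x=0$ and $\lambda^rx=0$. Lemma~\ref{lem:tower} translates these two statements into (1) and (2).
\end{proof}

\begin{thm}\label{thm:line}
Let $X$ be bounded below and $h\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\LQ(X)\le h$.
\item[(b)] Some page of the Adams spectral sequence of $X$ has $E_r^{n,s}=0$ for $s<n/q_h-d$, for some $d$.
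\item[(c)] Some page has $E_r^{n,s}=0$ for $s<mn-d$, for some $d$ and some $m>1/q_{h+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $F^s=F^sX$.

(a)$\Rightarrow$(b). Take $d$ from Corollary~\ref{cor:lift}, assume $s+d+1\le(n-1)/q_h-d$, and let $z\in Z_{d+1}^{n,s}$. Lift $z$ to $\pi_n(F^s/F^{s+d+1})$. The boundary of this lift, in $\pi_{n-1}F^{s+d+1}$, dies in $X$, so it dies in $F^{s+1}$. Hence $z$ lifts to some $x\in\pi_nF^s$. By Corollary~\ref{cor:lift}(1), we can change $x$ by a class from $\pi_nF^{s+1}$ so that it dies in $X$. It then dies in $F^{s-d}$, so $z\in B_{d+1}^{n,s}$. Thus $E_{d+1}^{n,s}=0$.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). We claim that $\pi_n(X/F^{s+r})\to\pi_n(X/F^s)$ is zero for $s\le mn-d$. If $x$ has nonzero image, let $j<s$ be least such that $x$ is nonzero in $X/F^{j+1}$. Then $x$ lifts to $\pi_n(F^j/F^{s+r})$, and the lift defines a class in $Z_r^{n,j}=B_r^{n,j}$. Classes in $B_r^{n,j}$ die in $X/F^{j+1}$, which is a contradiction.

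Let $V$ have type $h+1$. By induction on the cells of $V$, the claim also holds for the tower $(X/F^\bullet)\wedge V$, with larger constants $r'$ and $d'$. So every class in $\pi_n(X\wedge V)$ has Adams filtration at least $\lfloor mn-d'\rfloor$. By Theorem~\ref{thm:HPS}, a nonzero class has filtration at most $n/q_{h+1}+O(1)$. Since $m>1/q_{h+1}$, we get $\pi_n(X\wedge V)=0$ for large $n$.
\end{proof}

\section{Comparing the Atiyah--Hirzebruch and Adams filtrations}\label{s:compare}

\subsection{The map and its slope}

\begin{thm}\label{thm:slope}
Let $X$ be bounded below and $h=\LQ(X)$.
\begin{enumerate}
\item If $h=\infty$, then $g_X(n)\le1$ for all $n$.
\item If $1\le h<\infty$, then $g_X(n)=n/q_h+O(1)$ as $n\to\infty$. For some $C$ there is a map of filtered spectra $\Phi\colon\tau_{\ge\bullet}X\wedge Y\to F^{\lfloor\bullet/q_h\rfloor-C}(X\wedge Y)$, natural in $Y$, which is the identity on abutments.
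\item If $h=0$, then $g_X(n)=\infty$ for all large $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{prop:tame}. In (3), $p$ acts invertibly on $\tau_{\ge n}X$ for large $n$. Then $H\wedge\tau_{\ge n}X=0$, so the Adams tower of $\tau_{\ge n}X$ is constant.

For (2), take $d$ from Corollary~\ref{cor:lift} and put $g(n)=\lfloor n/q_h\rfloor-2d$. If $g(n)\le0$, let $\Phi_n$ be the covering map $\tau_{\ge n}X\to X$. Otherwise choose a lift of the covering map to $F^{g(n)+d}X$, and let $\Phi_n$ be its image in $F^{g(n)}X$. When $g(n)>0$, the lifts for $n$ and $n+1$ give two maps $\tau_{\ge n+1}X\to F^{g(n)+d}X$ that agree in $X$. By Corollary~\ref{cor:lift}(2) they agree in $F^{g(n)}X$. So each square of the ladder formed by the $\Phi_n$ commutes up to homotopy. The poset $\Z$ is freely generated by its consecutive arrows, so a choice of these homotopies defines a map of filtered spectra. Smashing with $Y$ gives $\Phi$. In particular $g_X(n)\ge g(n)$.

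For the upper bound, take $W=W_h$ and its self map $v$, of degree $a>0$. The spectrum $X\wedge W$ is not bounded above, but $X\wedge W/v$ is. So $v$ is an isomorphism on $\pi_n(X\wedge W)$ for large $n$, and these groups are nonzero for all $n$ in an infinite arithmetic progression. Let $x\ne0$ be a class in such a degree $n$, and let $D$ be the dimension of $W$. Since $\pi_n(\tau_{<n-D}X\wedge W)=0$, the class $x$ comes from $\tau_{\ge n-D}X\wedge W$. So its Adams filtration is at least $g_X(n-D)$. By Theorem~\ref{thm:HPS} its filtration is at most $n/q_h+O(1)$. This bounds $g_X$ along a progression, and $g_X$ is nondecreasing.
\end{proof}

\subsection{Differentials}
Let $G^\bullet$ be a tower that is constant in very negative degrees, with value $G^{-\infty}$. For $s<t$ put
\[ N_n(s,t)=\sum_{a<s,\ b\ge t}\operatorname{length}\,\im\bigl(d_{b-a}\colon E_{b-a}^{n+1,a}\to E_{b-a}^{n,b}\bigr)\in\{0,1,\dots,\infty\}. \]
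Let $T_n^{s,t}(G)$ be the image in $\pi_nG^s$ of $\ker(\pi_nG^t\to\pi_nG^{-\infty})$.

\begin{lem}\label{lem:window}
Suppose that for each $a$, the map $\pi_nG^b\to\pi_nG^a$ is zero for large $b$. Then $N_n(s,t)$ is the length of $T_n^{s,t}(G)$.
\end{lem}

\begin{proof}
For $a<s$ the map $T_n^{a+1,t}\to T_n^{a,t}$ is onto, and $T_n^{a,t}=0$ for very negative $a$. The kernel consists of the classes in $\pi_nG^{a+1}$ that die in $G^a$ and lift to $G^t$. This is $\partial Z_{t-a}^{n+1,a}$, where $\partial\colon\pi_{n+1}\gr^aG\to\pi_nG^{a+1}$ is the boundary map. The subgroups $\partial Z_r^{n+1,a}$ decrease with $r$ and are eventually zero. Finally $\partial Z_r/\partial Z_{r+1}\cong Z_r/Z_{r+1}\cong\im(d_r)$.
\end{proof}

\begin{thm}\label{thm:diff}
Suppose $h\ge1$ and $\LQ(X)\le h$. Let $W$ be finite of type at least $h$, and put $q=q_h$. There is a constant $C$ such that for all bounded below $Y$, all $n$, and all $s<t$, the Adams and Atiyah--Hirzebruch spectral sequences for $X_*(W\wedge Y)$ satisfy
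\[ N^{\Ad}_n(s-C,t+C)\le N^{\AH}_n(qs,qt),\qquad N^{\AH}_n\bigl(q(s-C),q(t+C)\bigr)\le N_n^{\Ad}(s,t). \]
The induced filtrations of $X_*(W\wedge Y)$ satisfy $\Ad^{s+C}\subseteq\AH^{qs}$ and $\AH^{q(s+C)}\subseteq\Ad^s$.
\end{thm}

\begin{proof}
Put $X'=X\wedge W$, and consider the two towers $P^s=\tau_{\ge qs}X\wedge W$ and $F^s=F^sX'$ over $X'$. There is a $d$ such that each of them, denoted $G$, has the following properties for all $s$.
\begin{enumerate}
\item[(i)] The map $G^{s+d}\to G^{s-d}$ factors through a $qs$-connective spectrum.
\item[(ii)] If $A$ is $qs$-connective, every map $A\to X'$ lifts to $G^{s-d}$. Two maps $A\to G^{s-d}$ that agree in $X'$ agree in $G^{s-2d}$.
\end{enumerate}
For $P$ this holds because $P^s$ is $(qs-O(1))$-connective and $X'/P^s$ has no homotopy above degree $qs+O(1)$. For $F$, (i) is Theorem~\ref{thm:HPS} and (ii) is Corollary~\ref{cor:lift} applied to $X'$. Both properties persist when $d$ is increased.

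Let $G$ and $G'$ be the two towers, in either order. By (i), the map $G^{t+2d}\to G^t$ factors through a $q(t+d)$-connective spectrum $A$. By (ii), the map $A\to X'$ lifts to $G'^{\,t}$. This gives a map $\varphi\colon G^{t+2d}\to A\to G'^{\,t}$ over $X'$. The same construction gives a map $\psi\colon G'^{\,s}\to G^{s-2d}$ over $X'$. The two composites
\[ A\to G'^{\,t}\to G'^{\,s}\xrightarrow{\psi}G^{s-2d},\qquad A\to G^t\to G^{s-2d} \]
agree in $X'$, so they agree in $G^{s-3d}$ by (ii). Therefore the structure map $G^{t+2d}\to G^{s-3d}$ factors as $\varphi$, followed by the structure map $G'^{\,t}\to G'^{\,s}$, followed by a map to $G^{s-3d}$.

Smashing with $Y$, we find that $T_n^{s-3d,t+2d}(G\wedge Y)$ is a subquotient of $T_n^{s,t}(G'\wedge Y)$. By (i), both spectral sequences satisfy the hypothesis of Lemma~\ref{lem:window}. The inequalities follow with $C=3d$, and the maps $\varphi$ give the inclusions of filtrations.
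\end{proof}

\begin{cor}\label{cor:longest}
In the setting of Theorem~\ref{thm:diff}, let $r_n^{\Ad}$ and $r_n^{\AH}$ be the suprema of the lengths of the nonzero differentials into stem $n$, taken to be $0$ if there are none. Either both are infinite, or $|r_n^{\AH}-q_hr_n^{\Ad}|$ is bounded by a constant depending only on $X$ and $W$. In particular, one spectral sequence collapses on a finite page if and only if the other does.
\end{cor}

\begin{proof}
Given a nonzero Adams differential from filtration $a$ to filtration $b>a+2C+1$, take $s=a+C+1$ and $t=b-C$. The first inequality produces a nonzero Atiyah--Hirzebruch differential of length greater than $q_h(b-a-2C-1)$. The second inequality gives the converse in the same way.
\end{proof}

\section{User's guide}\label{s:guide}

To apply the theorems, find the least $h$ such that the homotopy of $X$ with type $h+1$ coefficients is bounded above. No information about $H_*X$ is needed. Some values follow.

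\begin{center}
\begin{tabular}{lcc}
\toprule
$X$ & $\LQ(X)$ & $g_X(n)$\\
\midrule
$\ko$, $\ell$, $\ko/\eta^2$, connective image of $J$ & $1$ & $n/(2p-2)+O(1)$\\
$\tmf$ & $2$ & $n/(2p^2-2)+O(1)$\\
$\BP h$, $k(h)$ ($h\ge1$) & $h$ & $n/(2p^h-2)+O(1)$\\
$K(\BP h^\wedge_p)$ & $h+1$ & $n/(2p^{h+1}-2)+O(1)$\\
$\Sph$, $\mathit{MU}$ & $\infty$ & at most $1$\\
\bottomrule
\end{tabular}
\end{center}

The fourth row uses Hahn--Wilson's theorem \cite{HW22} for their multiplicative forms of $\BP h$. Together with the third row, it shows that chromatic redshift is visible as a change of slope in the classical Adams spectral sequence.

\begin{exm}[Skeletal filtration bounds Adams filtration]
Suppose $1\le\LQ(X)=h<\infty$, and let $x\in X_n(Y)$ come from the $m$-skeleton of a CW spectrum $Y$. Then $x$ lifts to $\tau_{\ge n-m}X\wedge Y$. By Theorem~\ref{thm:slope}, $x$ has Adams filtration at least $(n-m)/q_h-C$, with $C$ depending only on $X$.
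\end{exm}

\begin{exm}[The $E_2$-page does not see the slope]\label{ex:E2}
For $N>h\ge1$, let $X=\BP N/(v_{h+1}^2,\dots,v_N^2)$, so that $\LQ(X)=h$. Multiplication by $v_i^2$ has Adams filtration at least $2$, so each cofiber sequence used to build $X$ splits on homology, as in the proof of Proposition~\ref{prop:tame}. The $E_2$-page is therefore a sum of shifts of $\F_p[v_0,\dots,v_N]$. It contains classes along a line of slope $1/q_N$, and $N$ is arbitrary. Here the differentials that produce the line of slope $1/q_h$ are evident. For a spectrum such as $K(\BP h^\wedge_p)$ they are not, but Theorem~\ref{thm:line} guarantees them.
\end{exm}

\begin{exm}[Differentials in $\ko$-homology]
Take $p=2$, $X=\ko$ and $W=\Sph/2$. Theorem~\ref{thm:diff} says that in $\ko_*(Y;\Z/2)$, a long Adams differential from filtration $a$ to filtration $b$ forces an Atiyah--Hirzebruch differential in the same degree, from row at most $2a+O(1)$ to row at least $2b-O(1)$, and conversely. This is a precise version of the pattern reported in \cite[\S1.1]{DYY26}.

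The coefficients cannot be dropped. For $Y=\Sph/2^k$ with $k\ge2$, the Adams spectral sequence for $\ko_*(Y)$ has a nonzero $d_k$ between $h_0$-towers. The AHSS is concentrated in two adjacent columns, so it collapses.
\end{exm}

\section{Further directions}\label{s:further}

Our constants are not effective. The page on which the line appears depends on the exponents $r$ in Proposition~\ref{prop:nakayama}, and it would be useful to bound it in terms of $N$ and the homotopy of $X\wedge V$. Because of the bounded shift, we also make no claim that $\Phi$ is nonzero on any particular page. When $X$ is a ring, we have not made $\Phi$ a map of $X$-modules, and we do not know whether Theorem~\ref{thm:slope} has an analogue for the relative Adams filtration of an arbitrary $E_\infty$-ring of finite Lichtenbaum--Quillen height.

\begin{rem}[Multiplicativity]
Debray--Ye--Yu conjecture that their maps are monoidal for a lax symmetric monoidal structure on the Adams filtration \cite[\S4.2]{DYY26}. Any such statement needs care, because the $\ko$-module Adams tower $G^\bullet$ of $\ko$ is not a filtered $E_\infty$-ring refining $\ko$. If it were, then since $2$ lifts to $G^1$, the total square $\Sigma^\infty_+B\Sigma_2\to\ko$ of $2$ would lift to $G^2$. This square is the class $3+\sigma$, where $\sigma$ is the sign representation, and it restricts to $4+\eta$ on $\mathbb{RP}^1$. But $\eta$ has Adams filtration exactly $1$. A commutative version should therefore be sought for the synthetic form of the filtration, where we expect the methods of \S\ref{s:line} to be useful.
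\end{rem}

\end{document}
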